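\documentclass[a4paper,11pt]{article}

\usepackage{amssymb, amsmath}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Res{{\rm Res}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\trivlist \item[\hskip \labelsep{\it Proof.}]}{\hfill\mbox{$\square$}\endtrivlist}

\title{Zero counting for $E$-polynomials by Taylor truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Barbagallo, Jeronimo and Sabia: if $F$ and $h$ are integer polynomials, the real zeros of $F(x,e^{h(x)})$ can be counted, with no oracle, within exponential complexity. We show that the number of zeros in a bounded interval does not change when the exponential is replaced by a Taylor polynomial whose order is fixed in advance. The classical theorem of Sturm then does the counting. The only transcendence estimate required has a one-page proof, which we include.
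\end{abstract}

Keywords: $E$-polynomials; zero counting; Taylor polynomials; complexity.

\section{Introduction}

An \emph{$E$-polynomial} in one variable is a function $f(x)=F(x,e^{h(x)})$, where $F$ and $h$ are polynomials. These are among the simplest Pfaffian functions, and the theory of Khovanskii (see \cite{Kho91}) bounds the number of their real zeros in terms of the degrees of $F$ and $h$. Finding the exact number is an arithmetic problem, since it involves comparing values of the exponential with algebraic numbers.

For integer coefficients, the consistency of systems of $E$-polynomial inequalities was decided by Vorobjov in \cite{Vor92}. The zeros of $F(x,e^x)$ are isolated in \cite{AMW08} and \cite{MW12} by means of the theorems of Rolle and Lindemann, without a complexity estimate. In \cite[Theorem 1]{BJS16}, Barbagallo, Jeronimo and Sabia proved that the zeros of an $E$-polynomial with degrees at most $d$ and coefficients bounded by $H$ can be counted within complexity $(2dH)^{d^{O(1)}}$. They obtained the exponent $O(d^6)$ when a certain resultant is not zero, and extended their method to decision problems in \cite{BJS19}.

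Their proof builds, from subresultants, a Sturm sequence of transcendental functions on each interval of a partition. The one-sided signs of these functions at the algebraic points of the partition are then found through a multiplicity bound, Thom encodings and three nested subroutines, which rest on a transcendence measure of Waldschmidt (\cite{Wald78}).

Here we prove their theorem with none of these tools, and with the exponent $O(d^6)$ in all cases. Zeros are always counted without multiplicity.

\begin{theorem}\label{main}
Let $F\in\Z[X,Y]$ and $h\in\Z[X]$ have degrees at most $d$, and suppose that $f(x)=F(x,e^{h(x)})$ is not the zero function. Let $I=\R$, or $I=[a,b]$ with $a,b\in\Q$. Let $H$ bound the absolute values of the integers in the input, namely the coefficients of $F$ and $h$ and the numerators and denominators of $a$ and $b$. Then the number of zeros of $f$ in $I$ can be computed within complexity $(2dH)^{O(d^6)}$.
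\end{theorem}

The algorithm of \cite{BJS16} also takes rational endpoints. Their size is left implicit there, but it must enter any bound of this kind (see Remark \ref{endpoints}).

Our algorithm replaces the exponential by its Taylor polynomial $T_n$, with $n=(2dH)^{O(d^6)}$, and counts the roots of the polynomial $F(X,T_n(h(X)))$. It never computes with an irrational number. The reason why it works is as follows. We may think of $F$ as irreducible. If $f(x)$ and $f'(x)$ are both very small, then $x$ is close to a root $\alpha$ of a resultant, and $f(\alpha)$ is very small too. An effective Hermite--Lindemann theorem then forces $h(\alpha)=0$. But near a root of $h$ the truncation error, which is of the order of $|h|^n/n!$, is smaller still. Thus the error is everywhere small compared with $\max\{|f|,|f'|\}$, and such an error can neither create nor destroy a zero, even a multiple one.

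Several ingredients are borrowed. Substituting Taylor bounds for the exponential is a familiar way of proving inequalities and isolating roots (see \cite{AP10}, \cite{CG22} and the references there); what we add is an order, known beforehand, at which a single truncation gives the exact count. Locating the multiple zeros by a resultant and Lindemann's theorem is standard in the works cited above. The polynomial $\widetilde G$ of Section \ref{sec:truncation} and the idea of Lemma \ref{rootbound} are taken from \cite{BJS16}. Lemma \ref{HL} is much weaker than the measure in \cite{Wald78}, and its method is classical: it uses Hermite's integral, as in \cite{Mah32}, together with Gelfond's interpolation approach to transcendence (see \cite{Gel71}).

Section \ref{sec:prelim} lists the textbook facts we use. In Section \ref{sec:lower} we bound $E$-polynomials from below at algebraic numbers, and in Section \ref{sec:truncation} we deduce that truncation preserves the number of zeros. Section \ref{sec:algorithm} contains the algorithm and completes the proof of Theorem \ref{main}.

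\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and results}

From now on, $F$, $h$, $a\le b$ and the positive integers $d$ and $H$ are as in Theorem \ref{main}, and
\[ K=2dH,\qquad T_n(X)=\sum_{k=0}^n \frac{X^k}{k!}. \]
The constants implied by $O(\cdot)$ are absolute and effective. The sign of a real number is $1$, $-1$ or $0$. The \emph{norm} $\|P\|$ of a polynomial $P$ is the sum of the absolute values of its coefficients. Thus $\|PQ\|\le\|P\|\,\|Q\|$ and $\|F\|,\|h\|\le K^2$.

We need three classical facts. The first is Cauchy's bound, the second is due to Mahler (\cite{Mah62}), and the third comes from expanding the Sylvester determinant and its cofactors (see \cite[Chapter 4]{BPR}).

\begin{lemma}\label{facts}
\begin{enumerate}
\item[i)] The roots of $\sum_{j=0}^s c_jX^j\in\C[X]$, $c_s\neq0$, have modulus at most $1+\max_{j<s}|c_j/c_s|$. In particular, a non-zero root $z$ of a non-zero $S\in\Z[X]$ satisfies $\|S\|^{-1}\le|z|\le\|S\|$.
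\item[ii)] If $P$ divides $Q\ne0$ in $\Z[X,Y]$, then $\|P\|\le4^{\deg Q}\|Q\|$.
\item[iii)] Let $P,Q\in\Z[X,Y]$ have degrees $s\ge1$ and $t$ in $Y$, and no common factor involving $Y$. Then $\Res_Y(P,Q)\in\Z[X]$ is non-zero and equals $UP+VQ$ for some $U,V\in\Z[X,Y]$. The resultant, $U$ and $V$ have degrees at most $(s+t)(1+\max\{\deg P,\deg Q\})$ and norms at most $(s+t)\|P\|^t\|Q\|^s$.
\end{enumerate}
\end{lemma}

\subsection{Algorithms and complexity}

As in \cite{BJS16}, complexity means the number of arithmetic operations and comparisons in $\Q$. Our only subroutine is Sturm's (see \cite[Chapter 2]{BPR}). Given a non-zero $p\in\Q[X]$ of degree $N$, the Sturm sequence of $p/\gcd(p,p')$ counts the roots of $p$ in $(a,b]$, and one evaluation decides whether $p(a)=0$. So the roots of $p$ in $[a,b]$ are counted within complexity $O(N^2)$.

\section{Lower bounds at algebraic numbers}\label{sec:lower}

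We begin with an effective form of the Hermite--Lindemann theorem.

\begin{lemma}\label{HL}
Let $\beta\neq0$ and $\gamma$ be complex roots of a non-zero polynomial $S\in\Z[X]$. Put $D=[\Q(\beta,\gamma):\Q]$, $m=D+1$ and $A=\max\{\|S\|,m^m\}$. Then
\[ |e^\beta-\gamma|\ge\exp(-A^{20m}). \]
\end{lemma}

\begin{proof}
Let $n=A^{10m}$, and note that $A\ge\max\{2^m,m!,m^2\}$. The conjugates of $\beta$ and $\gamma$ have modulus at most $A$. If $q\le A$ is the absolute value of the leading coefficient of $S$, then $q\beta$ and $q\gamma$ are algebraic integers.

Let $P\in\C[X]$ be the polynomial of degree less than $m(n+1)$ such that
\[ P^{(j)}(k)=\beta^j\gamma^k\qquad(0\le k\le D,\ 0\le j\le n). \]
As $P(0)=1$, it has a leading coefficient $\lambda\ne0$. The polynomial $P'-\beta P$ has the same degree as $P$ and vanishes to order at least $n$ at $0,\dots,D$, so $\deg P\ge mn$. We can therefore choose $n_k\in\{n,n+1\}$ so that $W=\prod_{k=0}^D(X-k)^{n_k}$ has degree $\deg P+1$. Let $\rho_k(z)$ be the residue of $e^{zt}/W(k+t)$ at $t=0$. Since $P(k+t)\equiv\gamma^ke^{\beta t}$ modulo $t^{n+1}$, integration over the circle $|t|=2n/A$ gives
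\begin{equation}\label{residues}
\lambda=\frac1{2\pi i}\oint\frac{P(t)}{W(t)}\,dt=\sum_{k=0}^D\gamma^k\rho_k(\beta),\qquad
\mu:=\frac1{2\pi i}\oint\frac{e^{\beta t}}{W(t)}\,dt=\sum_{k=0}^De^{k\beta}\rho_k(\beta).
\end{equation}
We show that $|\mu|$ is much smaller than $|\lambda|$. On the circle, $|t-k|\ge n/A$ and $|e^{\beta t}|\le e^{2n}$. As $\deg W\ge mn+1$, we get
\begin{equation}\label{mu}
|\mu|\le2e^{2n}(A/n)^{mn}\le(A^2/n)^{mn}.
\end{equation}

On the other hand, $\rho_k(z)$ is the coefficient of $t^{n_k-1}$ in $e^{zt}\prod_{l\ne k}(k-l+t)^{-n_l}$, so it is a polynomial in $z$ of degree at most $n$. In the binomial expansions up to order $t^n$, each $k-l$ occurs in a denominator with exponent at most $2n+1$, and $\prod_{l\neq k}|k-l|=k!\,(D-k)!$ divides $D!$. Hence $n!\,(D!)^{3n}\rho_k\in\Z[z]$, and $\Delta\lambda$ is a non-zero algebraic integer of $\Q(\beta,\gamma)$ for
\[ \Delta=n!\,(D!)^{3n}q^{2n}\le(nA^5)^n. \]
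Computing the residue on $|t|=1/2$, we find that $|\rho_k(z)|\le e^{A/2}2^{m(n+1)}\le A^{2n}$ for $|z|\le A$. So, by (\ref{residues}), the conjugates of $\lambda$ have modulus at most $mA^{D+2n}\le A^{3n}$. The product of the $D$ conjugates of $\Delta\lambda$ is a non-zero integer, and therefore
\begin{equation}\label{lambda}
|\lambda|\ge(nA^8)^{-Dn}=A^{8n}(A^2/n)^{mn}.
\end{equation}

We may assume that $|e^\beta-\gamma|\le1$, so that $|e^{k\beta}-\gamma^k|\le m(2A)^m|e^\beta-\gamma|$ for $k\le D$. Then (\ref{residues}), (\ref{mu}) and (\ref{lambda}) yield
\[ A^{3n}n^{-mn}\le|\lambda-\mu|\le m^2(2A)^mA^{2n}|e^\beta-\gamma|\le A^{3n}|e^\beta-\gamma|. \]
Thus $|e^\beta-\gamma|\ge n^{-mn}\ge\exp(-n^2)$.
\end{proof}

Factoring in the variable $Y$ carries this bound over to $E$-polynomials.

\begin{proposition}\label{value}
Let $G\in\Z[X,Y]$ be a divisor of $F$ with no non-constant factor in $\Z[X]$. Let $\alpha\in\C$ be a root of a non-zero $R\in\Z[X]$ of degree $O(d^2)$ and norm $K^{O(d^2)}$. If $h(\alpha)\neq0$, then
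\[ |G(\alpha,e^{h(\alpha)})|\ge\exp(-K^{O(d^6)}). \]
\end{proposition}

\begin{proof}
Let $L\in\Z[X]$ be an irreducible factor of $R$ vanishing at $\alpha$. By Lemma \ref{facts} ii), $\|L\|\le K^{O(d^2)}$ and $\|G\|\le K^{O(d)}$. Since $L$ does not divide $G$, we have
\[ G(\alpha,Y)=u(\alpha)\prod_{i=1}^s(Y-\gamma_i),\qquad s\le d, \]
where $u\in\Z[X]$ is a coefficient of $G$ and $u(\alpha)\ne0$. The numbers $u(\alpha)$, $h(\alpha)$ and $\gamma_i$ are all roots of
\[ S=\Res_X\big(L,\ (Y-u)(Y-h)\,G\big)\in\Z[Y]. \]
By Lemma \ref{facts} iii), with the variables exchanged, $S\ne0$ and $\|S\|\le K^{O(d^3)}$. Moreover, $h(\alpha)$ and $\gamma_i$ lie in the field $\Q(\alpha,\gamma_i)$, of degree $O(d^3)$. So Lemma \ref{HL} applies with $m=O(d^3)$ and $A\le K^{O(d^3)}$, and gives $|e^{h(\alpha)}-\gamma_i|\ge\exp(-K^{O(d^6)})$. We multiply these inequalities and use $|u(\alpha)|\ge\|S\|^{-1}$.
\end{proof}

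\section{Taylor truncation and zero counting for $E$-polynomials}\label{sec:truncation}

The following real analog of Rouch\'e's theorem allows multiple zeros.

\begin{lemma}\label{compare}
Let $g,p:\R\to\R$ be analytic functions which have the same sign at $a$ and the same sign at $b$. If
\[ \max\{|p-g|,|p'-g'|\}\le\tfrac12\max\{|g|,|g'|\}\quad\hbox{on }[a,b], \]
then $g$ and $p$ have the same number of zeros in $[a,b]$.
\end{lemma}

\begin{proof}
Where $|g|\ge|g'|$, the functions $g$ and $p$ have the same sign. Where $|g'|>|g|$, their derivatives have the same non-zero sign. If $g^2-g'^2$ vanishes identically, we are done. Otherwise, cut $[a,b]$ at its finitely many zeros. The signs of $g$ and $p$ agree at the ends of every piece. Inside a piece where $|g|>|g'|$, their zeros coincide. Inside a piece where $|g'|>|g|$, both are strictly monotone, so both have one zero if the signs at the ends are $1$ and $-1$ in some order, and both have none otherwise.
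\end{proof}

Until Remark \ref{constant}, we assume that
\begin{equation}\label{assume}
\deg h>0\qquad\hbox{and}\qquad Y\hbox{ does not divide }F.
\end{equation}
For $G\in\Z[X,Y]$, with partial derivatives $G_X$ and $G_Y$, let $\widetilde G=G_X+h'\,Y\,G_Y$. The derivative of $G(x,e^{h(x)})$ is then $\widetilde G(x,e^{h(x)})$.

\begin{lemma}\label{coprime}
If $G\in\Z[X,Y]$ is a square-free divisor of $F$, then $G$ and $\widetilde G$ have no common factor involving $Y$.
\end{lemma}

\begin{proof}
Suppose that $P=\sum_{j=0}^su_j(X)Y^j$ is an irreducible common factor, with $s\geq1$ and $u_s\neq0$. By (\ref{assume}), $u_0\ne0$. Since $G$ is square-free, the Leibniz rule shows that $P$ divides $\widetilde P=\sum_j(u_j'+jh'u_j)Y^j$, and the quotient $w$ lies in $\Z[X]$. Comparing degrees in $u_0'=wu_0$ gives $w=0$. Then $u_s'=-sh'u_s$, which is impossible by degrees, as $h'\neq0$.
\end{proof}

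We can now prove the result on which the algorithm rests.

\begin{theorem}\label{truncation}
There is an effective absolute constant $\kappa\in\mathbb{N}$ such that, under assumption (\ref{assume}), for every $n\ge K^{\kappa d^6}$ the function $f$ and the polynomial $f_n=F(X,T_n(h(X)))$ have the same number of zeros in $[a,b]$.
\end{theorem}

\begin{proof}
We may assume that $F$ involves $Y$. Let $G$ be the product of the distinct irreducible factors of $F$ which involve $Y$, and let $c\in\Z[X]$ be the content of $F$ as a polynomial in $Y$. Put
\[ g(x)=G(x,e^{h(x)}),\qquad p(x)=G(x,T_n(h(x))). \]
The zeros of $f$ are those of $cg$, and the zeros of $f_n$ are those of $cp$. So it suffices to show that $g$ and $p$ have equally many zeros in $[a,b]$, and vanish at the same roots of $c$ in $[a,b]$.

Write $a=a_1/a_2$ and $b=b_1/b_2$ in lowest terms, and let
\[ R=(a_2X-a_1)(b_2X-b_1)\,c\;\Res_Y(G,\widetilde G),\qquad r=\deg R,\qquad\psi=|R|+|g|. \]
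By Lemmas \ref{facts} and \ref{coprime}, $R\ne0$ and $R=UG+V\widetilde G$, where $R$, $U$ and $V$ have degrees $O(d^2)$ and norms $K^{O(d^2)}$. The disc $\Omega=\{z\in\C:|z|\le\|R\|\}$ contains the roots of $R$, and hence $[a,b]$.

\medskip

\emph{Size estimates.} There is a number $B$, independent of $n$, with $1\le B\le K^{O(d^6)}$ and such that:
\begin{enumerate}
\item[(a)] $|h|,|h'|\le B$ and $|g'|\le e^B$ on $\Omega$;
\item[(b)] $|g(\alpha)|\ge e^{-B}$ at every complex root $\alpha$ of $R$ with $h(\alpha)\neq0$;
\item[(c)] $\psi\le e^B\max\{|g|,|g'|\}$ on $[a,b]$;
\item[(d)] $\max\{|p-g|,|p'-g'|\}\le e^B|h|^n/n!$ on $[a,b]$.
\end{enumerate}
Indeed, (b) is Proposition \ref{value}. On $\Omega$ we have $|h|,|h'|\le B_0$ for some $B_0=K^{O(d^3)}$. So $\widetilde G$, $U$ and $V$ are bounded by $\exp(K^{O(d^3)})$ at the points $(z,e^{h(z)})$, $z\in\Omega$, which gives (a) and (c). For (d), let $y=e^h$ and $y_n=T_n(h)$, so that $y'=h'e^h$ and $y_n'=h'T_{n-1}(h)$. These four functions are bounded by $B_0e^{B_0}$, and the tail of the exponential series gives
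\[ \max\{|y-y_n|,|y'-y_n'|\}\le B_0e^{B_0}|h|^n/n!. \]
Now $g=G(x,y)$ and $g'=G_X(x,y)+G_Y(x,y)\,y'$, while $p$ and $p'$ are the same polynomials evaluated at $(x,y_n,y_n')$. So (d) follows from the mean value theorem.

\medskip

\emph{The function $\psi$ is small only where $h$ is small.} We claim that
\begin{equation}\label{key}
|h(x)|\le e^{3B}\psi(x)^{1/r}\qquad\hbox{for }x\in[a,b].
\end{equation}
Let $\varepsilon=\psi(x)^{1/r}$. By (a), we may assume that $\varepsilon\le1$, and then $|g(x)|\le\varepsilon$. If $\alpha$ is a complex root of $R$ nearest to $x$, then $|x-\alpha|^r\le|R(x)|$, so $|x-\alpha|\le\varepsilon$. If $h(\alpha)=0$, (a) gives $|h(x)|\le B\varepsilon$. Otherwise, (a) and (b) give
\[ e^{-B}\le|g(\alpha)|\le|g(x)|+e^B|x-\alpha|\le2e^B\varepsilon, \]
so $|h(x)|\le B\le2Be^{2B}\varepsilon\le e^{3B}\varepsilon$. This proves (\ref{key}).

\medskip

\emph{Conclusion.} Choose $\kappa$ so that $K^{\kappa d^6}\ge8rB$. Then $B^n/n!\le(eB/n)^n\le e^{-n}\le e^{-8rB}$. By (a) and (\ref{key}), $|h|^n\le B^ne^{3rB}\psi$ on $[a,b]$, and so (d) gives
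\[ \max\{|p-g|,|p'-g'|\}\le e^{B-5rB}\psi\le\tfrac12e^{-B}\psi\quad\hbox{on }[a,b]. \]
At a root of $R$ we have $\psi=|g|$. Hence $g$ and $p$ have the same sign at $a$, at $b$ and at every root of $c$ in $[a,b]$. By (c), Lemma \ref{compare} applies, and $g$ and $p$ have the same number of zeros in $[a,b]$.
\end{proof}

\section{Algorithmic approach}\label{sec:algorithm}

\subsection{Bound for the size of roots}

The case $I=\R$ reduces to that of a bounded interval.

\begin{lemma}\label{rootbound}
Under assumption (\ref{assume}), every real zero $x$ of $f$ satisfies $|x|\le80d^2H$.
\end{lemma}

\begin{proof}
We may assume that $|x|\ge2H+1$. Let $u\in\Z[X]$ be non-zero, of degree $k$ and with coefficients bounded by $H$. Its non-leading terms contribute at most $H|x|^k/(|x|-1)\le|x|^k/2$ to $u(x)$, so $|x|^k/2\le|u(x)|\le2H|x|^k$. This applies to $h$ and to the non-zero coefficients of $F$ as a polynomial in $Y$, among which are the leading and the constant ones. Now $e^{|h(x)|}$ is a root of $F(x,Y)$ or of its reciprocal polynomial, so Lemma \ref{facts} i) gives
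\[ \Big(\frac{|x|}{4d}\Big)^{2d}\le e^{|x|/2}\le e^{|h(x)|}\le1+4H|x|^d\le5H|x|^d. \]
Taking $d$th roots, we obtain $|x|\le80d^2H$.
\end{proof}

\subsection{The algorithm}

\noindent\hrulefill

\smallskip

\noindent\textbf{Algorithm \texttt{TruncateAndCount}}

\medskip

\noindent INPUT: $F$, $h$, $I$, $d$ and $H$ as in Theorem \ref{main}, with $\deg h>0$.

\smallskip

\noindent OUTPUT: The number of zeros of $F(x,e^{h(x)})$ in $I$.

\begin{enumerate}
\item Divide $F$ by the largest power of $Y$ which divides it. If $I=\R$, replace $H$ by $80d^2H$, and then $I$ by $[-H,H]$.
\item Compute $f_n=F(X,T_n(h(X)))$ for $n=(2dH)^{\kappa d^6}$.
\item Count the roots of $f_n$ in $I$ by Sturm's theorem.
\end{enumerate}

\noindent\hrulefill

\bigskip

\emph{Proof of correctness and complexity analysis:}

\medskip

Step 1 ensures (\ref{assume}) and, by Lemma \ref{rootbound}, does not change the zeros to be counted. It replaces $K$ by at most $K^{O(1)}$. By Theorem \ref{truncation}, $f_n$ is not the zero polynomial (it has finitely many zeros in $[0,1]$) and Step 3 returns the right number. The degree of $f_n$ is at most $nd^2$. So Step 2, by Horner's rule, and Step 3 take $(nd)^{O(1)}=(2dH)^{O(d^6)}$ operations.

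\medskip

This proves Theorem \ref{main} when $\deg h>0$, which is the case treated in \cite[Section 5]{BJS16}. The next remark settles the remaining one.

\begin{remark}\label{constant}\rm
If $h=0$, then $f$ is an integer polynomial and Sturm's theorem applies directly. Let $h$ be a non-zero constant. In Step 1, divide $F$ instead by the gcd $w(Y)$ of its coefficients as a polynomial in $X$. The Euclidean algorithm finds $w$ up to an irrelevant rational factor, and $w(e^h)\neq0$ by Lemma \ref{HL}. Every non-constant irreducible factor $P$ of $F/w$ involves $X$, so it does not divide $\widetilde P=P_X$. Hence Lemma \ref{coprime} holds for $F/w$. The proof of Theorem \ref{truncation} uses (\ref{assume}) only through that lemma, so it applies to $F/w$, with the same $K$ because $c$ and $G$ still divide $F$. This covers bounded intervals.

For $I=\R$, let $F^*=X^{\deg_XF}F(1/X,Y)$. The zeros of $f$ outside $[-1,1]$ are the inverses of the zeros of $F^*(x,e^h)$ in $[-1,1]\setminus\{-1,0,1\}$. So five counts on bounded intervals, three of them single points, give the answer.
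\end{remark}

Finally, we explain the role of the endpoints in Theorem \ref{main}.

\begin{remark}\label{endpoints}\rm
For a fixed interval, the size of $a$ and $b$ is absorbed by the constant in the exponent, and $H$ need only bound the coefficients of $F$ and $h$. When the interval is part of the input, no bound can be independent of it. To see this, take $f=e^x-2$ and $I=[0,b]$. An algorithm performing a bounded number of operations tests the signs of only finitely many rational functions of $b$ with rational coefficients. Each has constant sign near $\ln2$, which is transcendental by Lemma \ref{HL}. So, for rational $b$ near $\ln2$, the output is a single rational function of $b$. But it should be $0$ for $b<\ln2$ and $1$ for $b>\ln2$.
\end{remark}

\end{document}
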